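\documentclass[aps,onecolumn,showpacs]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\E}{\mathcal{E}}
\begin{document}

\title{Sharp subsystem threshold for the reduced fidelity susceptibility in the Lipkin-Meshkov-Glick model, and the exact block ratio in the $XY$ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pacs{64.70.Tg, 03.67.-a, 03.65.Ud, 75.10.Jm}

\begin{abstract}
We determine how many spins of an $N$-spin Lipkin-Meshkov-Glick model carry its critical fidelity susceptibility. Let $\eta=\chi_r/\chi_g$ be the ratio of the $M$-spin susceptibility to the global one. However the field $h$ approaches $1$ as $N\to\infty$, we prove that $\eta\to1$ if and only if $M\gg N^{2/3}+N|h-1|^{1/2}$. A vanishing fraction of the spins is therefore enough. In the non-Gaussian critical window we find the leading term of $\chi_r$ for every $M$. It is proportional to $MN^{2/3}$ below the threshold and follows an exact crossover function at the threshold. At fixed $\tau=M/N$, $1-\eta$ decays as $N^{-1/3}(1-\tau)/\tau$, with an exact coefficient. For a block of the critical $XY$ chain we prove that $\eta$ converges to an explicit function of $\tau$, which is independent of the anisotropy and smaller than $1-(1-\tau)^2$. Hence a divergent entanglement entropy does not imply $\eta=1$.
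\end{abstract}
\maketitle

\section{Introduction}

Near a quantum phase transition \cite{Sachdev}, a small change of the driving field produces a large change of the ground state. The global fidelity susceptibility (GFS) $\chi_g$ measures this response \cite{Zanardi,You}. Its counterpart for the reduced state of a subsystem is the reduced fidelity susceptibility (RFS) $\chi_r$. Each is a quarter of a quantum Fisher information, so $\eta=\chi_r/\chi_g$ is the fraction of the information about the field that is available in the subsystem.

For the Lipkin-Meshkov-Glick (LMG) model \cite{Lipkin}, the critical GFS grows as $N^{4/3}$ \cite{Kwok,Buonsante}, while scaling arguments and numerics give $N^{2/3}$ for two spins \cite{MaXu}. Ma, Wang and Gu \cite{MWG} treated $M=\tau N$ spins with $\tau$ fixed, using the Gaussian description of Ref.~\cite{Barthel}. Taking $N\to\infty$ first and $h\to1$ afterwards, they found $\eta\to1$, and they attributed this to the divergence of the entanglement entropy. The Gaussian description fails in the window $|h-1|\lesssim N^{-2/3}$, where their evidence was numerical. They also asked what happens for a contiguous block of the $XY$ chain. For that chain, the results we know concern two sites \cite{MaIsing,Adani}, the relative entropy in place of the fidelity \cite{Sarkar}, or an imprinted phase in place of the field \cite{Chen}. Recently Wang \textit{et al.} \cite{Wang} showed that the time records of a vanishing fraction of the nodes recover the full Fisher information rate of a critical all-to-all network. That result concerns a classical Markov process.

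Here we treat the LMG ground state for arbitrary sequences $h\to1$ and $1\le M\le N$, and prove that
\begin{equation}
\eta\to1\quad\Longleftrightarrow\quad\frac{M}{N^{2/3}+N|h-1|^{1/2}}\to\infty .
\label{main}
\end{equation}
Likewise, $\eta\to0$ exactly when this quotient tends to zero. In the critical window we obtain the RFS at, below and above the threshold with exact constants, in Eqs.~(\ref{cross}), (\ref{small}) and (\ref{large}). We then answer the question about the $XY$ chain by the formula (\ref{xy}). The RFS is not continuous under small changes of the state and its derivative, so one cannot simply insert an approximate ground state into its definition. All our limits are obtained from matching upper and lower bounds.

Section II controls the LMG ground state and its derivative near $h=1$. Section III derives the RFS, first in the thermodynamic limit, then with its finite-size laws, and finally for the chain. Section IV concludes.

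\section{LMG model and global fidelity susceptibility}

With $S_\alpha=\sum_{i=1}^N\sigma^i_\alpha/2$ and a fixed anisotropy $0\le\gamma<1$, the Hamiltonian is
\begin{equation}
H=-\frac1N\left(S_x^2+\gamma S_y^2\right)-hS_z .
\end{equation}
It conserves the parity of the number $n=N/2-S_z$ of flipped spins. In each parity sector it is irreducible, with nonpositive off-diagonal elements in the $\sigma_z$ basis. By the Perron-Frobenius theorem, the lowest state of each sector is unique, real and permutation symmetric. On the symmetric (Dicke) states $|n\rangle$,
\begin{equation}
H=\frac{1-\gamma}{N}S_y^2+(h-1)n+\frac{n^2}{N}+\text{const}.
\label{Hn}
\end{equation}

Throughout, $N\to\infty$ and $h\to1$. The sign $\simeq$ means that the ratio of the two sides tends to $1$, and $C$ denotes constants independent of $N$. After passing to a subsequence we are in one of three regimes, and in each we define a length $\ell$:
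\begin{equation}
\begin{array}{lll}
\text{(i) critical window:}& (h-1)N^{2/3}\text{ converges},\quad& \ell^6=2(1-\gamma)N;\\
\text{(ii) symmetric side:}& (h-1)N^{2/3}\to+\infty,& \ell^4=(1-\gamma)/(h-1-1/N);\\
\text{(iii) broken side:}& (h-1)N^{2/3}\to-\infty,& \ell^4=(1-\gamma)/[2(1-h)].
\end{array}
\end{equation}
In all cases $\ell^{-2}$ is of the order of $N^{-1/3}+|h-1|^{1/2}$. In particular $\ell\to\infty$ and $1/N=O(\ell^{-6})$. Scale factors are held fixed when we differentiate with respect to $h$.

\textit{Regimes (i) and (ii).} The reduction to a quartic oscillator is known at the formal level \cite{Liberti,Buonsante}. We need it with an error bound. Regard $|n\rangle$ as Fock states of a boson $a=(x+ip)/\sqrt2$, so that $S_+=\sqrt N f(n)a$ with $f(n)=\max(1-n/N,0)^{1/2}$ \cite{HP}. Put $X=x/\ell$ and $P=\ell p$. Up to a constant, $2\ell^2H/(1-\gamma)$ equals
\begin{equation}
\hat H=T^2+sQ+\lambda Q^2,\qquad
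T=\frac{\ell\,[f(n)a-a^\dagger f(n)]}{i\sqrt2},\qquad
Q=\frac{2n+1}{\ell^2}=X^2+\frac{P^2}{\ell^4},
\end{equation}
where
\begin{equation}
s=\frac{\ell^4(h-1-1/N)}{1-\gamma},\qquad \lambda=\frac{\ell^6}{2(1-\gamma)N}.
\end{equation}
In regime (i), $\lambda=1$ and $s$ converges. In regime (ii), $s=1$ and $\lambda\to0$. The added states with $n>N$ decouple and their energies diverge. A dot denotes $\partial_s$.

Let $\phi>0$ and $\E(s)$ be the ground state and the ground energy of
\begin{equation}
H_0=P^2+U(X),\qquad U=sX^2+\lambda X^4 .
\end{equation}
We use standard properties of this oscillator \cite{Simon}. For the parameters above its gap is bounded below, and $\phi$ and $\dot\phi$ are bounded in Schwartz space and continuous in $(s,\lambda)$. With $m=\langle\phi|X^2|\phi\rangle$, perturbation theory gives
\begin{equation}
(H_0-\E)\dot\phi=-(X^2-m)\phi,\qquad \E'=m,\qquad \E''=2\langle\dot\phi|X^2|\phi\rangle<0 .
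\label{pert}
\end{equation}

Since $|f(n)-1+n/(2N)|\le n^2/(2N^2)$, we can write $T=T_1+R$ with
\begin{equation}
T_1=P-\frac{\ell^2\{Q,P\}-4P}{8N},\qquad \|(Q+1)Ru\|\le C\ell^{-6}\|(Q+1)^4u\| .
\end{equation}
Also $\|Tu\|\le C\ell^2\|(Q+1)u\|$ and $T^2-T_1^2=TR+RT_1$. Thus, uniformly on bounded sets of Schwartz functions of $X$,
\begin{equation}
\|(\hat H-H_0)u\|=O(\ell^{-4}).
\label{quasi}
\end{equation}

Next we show that $\hat H$ has a gap. Each of $T^2$, $Q$ and $\lambda Q^2$ is at most $C(\hat H+C)$. From $1-f(n)\le\sqrt{n/N}$ we get $\|(T-P)u\|\le C\sqrt\lambda\,\|Qu\|$. Normalized vectors of bounded energy therefore have bounded $\|Pu\|$ and $\|Xu\|$, and form a precompact set in $L^2(dX)$. By Eq.~(\ref{quasi}), any limit of eigenvectors of bounded energy is an eigenvector of the limiting $H_0$. Orthogonal vectors have orthogonal limits. So for large $N$ at most one eigenvalue of $\hat H$, counted with multiplicity, lies below the middle of the first gap of $H_0$.

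Applying Eq.~(\ref{quasi}) to $\phi$ shows that such an eigenvalue exists and equals $E=\E+O(\ell^{-4})$. For the ground state $\psi$, the difference $d=\psi-\phi$ then satisfies $\|d\|+\|(\hat H-E)d\|=O(\ell^{-4})$. It follows that $\|Q^{1/2}d\|+\sqrt\lambda\|Qd\|=O(\ell^{-4})$.

Let $\mathcal R$ be the reduced resolvent of $\hat H$ at $E$, so that $\dot\psi=-\mathcal RQ\psi$ and $\|\mathcal RQ^{1/2}\|\le C$. Equations (\ref{pert}) and (\ref{quasi}) give $\dot\phi=-\mathcal RQ\phi+O(\ell^{-4})$. Subtracting, we obtain
\begin{equation}
\|\psi-\phi\|+\|\dot\psi-\dot\phi\|=O(\ell^{-4}),\qquad
\chi_g\simeq\frac{\ell^8}{(1-\gamma)^2}\|\dot\phi\|^2 .
\label{approx}
\end{equation}

\textit{Regime (iii).} Here $\psi$ may be the lowest state of either parity. Put $n_0=N(1-h)/2$, $\sigma=\ell\sqrt{2n_0}$ and $Y=(n-n_0)/\sigma$. Then $1\ll\sigma\ll n_0\ll N$. Up to a constant, $NH/\sigma^2=\tilde T^2+Y^2$, where
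\begin{equation}
(\tilde Tu)_{n+1}=\frac{\sigma}{2i}\left(b_{n+1}u_{n+2}-b_nu_n\right),\qquad
b_n^2=\frac{(n+1)(N-n)}{n_0N}.
\end{equation}
For bounded $Y$ we have $b_n\to1$ and $\sigma(b_{n+1}-b_n)\to0$ uniformly.

Identify vectors of the chosen parity isometrically with step functions of $Y$ of mesh $2/\sigma$. A bound on the energy bounds $\|Yu\|$, and it bounds the difference quotient of $u$ in $L^2$ on each finite interval. So normalized vectors of bounded energy are again precompact. Along a convergent sequence, the lower limits of $\|\tilde Tu\|$ and $\|Yu\|$ are at least the values of $\|u'\|$ and $\|Yu\|$ for the limit. For samples of a smooth function of compact support, both converge to these values.

By the min-max principle, the low eigenvalues and eigenvectors converge to those of $-\partial_Y^2+Y^2$, whose ground state is $\phi_0(Y)=\pi^{-1/4}e^{-Y^2/2}$. The two terms of the energy must converge separately, so $Y\psi\to Y\phi_0$ in norm. This vector is proportional to the first excited state. In this regime we let the dot denote $-(2\sigma/N)\partial_h$, and first-order perturbation theory gives
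\begin{equation}
\psi\to\phi_0,\qquad\dot\psi\to Y\phi_0,\qquad \chi_g\simeq\frac{N\ell^2}{4(1-\gamma)} .
\label{approx3}
\end{equation}
The expressions for $\chi_g$ reproduce the known scaling laws \cite{Kwok,Buonsante}.

\section{Reduced fidelity susceptibility}

\subsection{Thermodynamic limit}

Let $\Psi$ be a real pure state of two parts $A$ and $B$, and let $\rho$ be its reduced state on $A$, with eigenvalues $p_i$. In the eigenbasis of $\rho$, the susceptibility used in Ref.~\cite{MWG} is
\begin{equation}
\chi[\rho]=\frac12\sum_{p_i+p_j>0}\frac{|\dot\rho_{ij}|^2}{p_i+p_j}
=\sup_L\left[\tr(\dot\rho L)-\tr(\rho L^2)\right].
\label{def}
\end{equation}
Here $L$ runs over bounded real symmetric operators on $A$, and the second form follows by maximizing over each $L_{ij}$. The bracket equals $\|\dot\Psi\|^2-\|\dot\Psi-L\Psi\|^2$. Thus $\chi[\rho]$ is the squared norm of the projection of $\dot\Psi$ on the closed real span of the vectors $L\Psi$. It is unchanged by local isometries and does not decrease when $A$ is enlarged.

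If $K$ is real antisymmetric on $B$, then so is $L\otimes K$ on $AB$, and $K\Psi$ is orthogonal to every $L\Psi$. Consequently
\begin{equation}
\frac{\langle\dot\Psi|L\Psi\rangle^2}{\|L\Psi\|^2}\le\eta\|\dot\Psi\|^2\le\|\dot\Psi-K\Psi\|^2,\qquad
\frac{\langle\dot\Psi|K\Psi\rangle^2}{\|K\Psi\|^2}\le(1-\eta)\|\dot\Psi\|^2\le\|\dot\Psi-L\Psi\|^2 .
\label{var}
\end{equation}
These are the variational principles of Refs.~\cite{Macieszczak,Escher}, written for real states. They extend by spectral truncation to unbounded self-adjoint $L$ and $iK$ whose domains contain $\Psi$.

They also give a continuity criterion. Suppose that $\Psi$ and $\dot\Psi$ converge in norm, and that the limit of $\dot\Psi$ is nonzero and can be approximated by sums $L\Psi+K\Psi$ formed with the limiting state. Inserting these fixed bounded operators in the two upper bounds shows that $\eta$ converges to its value in the limit.

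Now let $A$ consist of $M=\tau N$ spins, where $\tau$ may depend on $N$. The ground state is $\Psi=V\psi$, where
\begin{equation}
V|n\rangle=\sum_k\left[\binom Mk\binom{N-M}{n-k}\Big/\binom Nn\right]^{1/2}|k\rangle_A|n-k\rangle_B .
\end{equation}
Let $W$ be the same isometry with the binomial weights $\binom nk\tau^k(1-\tau)^{n-k}$, and put $V=W$ for $n>N$. Stam's inequality \cite{Stam} states that the relative entropy of the hypergeometric law with respect to the binomial one is at most $n(n-1)/[2(N-1)(N-n+1)]$. This entropy bounds $\|(V-W)|n\rangle\|^2$. Using the trivial bound $2$ for $n>N/2$, and the orthogonality of different $n$, we get
\begin{equation}
\|(V-W)u\|\le3\|nu\|/N .
\label{stam}
\end{equation}
The map $W$ is a beam splitter with the vacuum in its second port:
\begin{equation}
Wu=u(X)\phi_0(y),\qquad \ell X=\sqrt\tau\,x_A+\sqrt{1-\tau}\,x_B,\qquad y=\sqrt{1-\tau}\,x_A-\sqrt\tau\,x_B .
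\label{beam}
\end{equation}
In regimes (i) and (ii), Eqs.~(\ref{approx}) and (\ref{stam}) give, uniformly in $M$,
\begin{equation}
\|\Psi-W\phi\|+\|\dot\Psi-W\dot\phi\|=O(\ell^{-4}).
\label{split}
\end{equation}

The scaling variable is
\begin{equation}
\kappa=\tau\ell^2,
\end{equation}
which is of the order of the quotient in Eq.~(\ref{main}). Suppose first that it has a limit in $(0,\infty)$, so that $\tau\to0$. We keep the letters $s$ and $\kappa$ for the limits. After the local rescaling $Y=x_B/\ell$, Eqs.~(\ref{beam}) and (\ref{split}) give, in norm,
\begin{equation}
\Psi\to\phi(Y)\,\phi_0(x_A-\sqrt\kappa\,Y),\qquad
\dot\Psi\to\dot\phi(Y)\,\phi_0(x_A-\sqrt\kappa\,Y).
\label{limit}
\end{equation}

Since $\phi>0$ and convolution with a Gaussian is injective, both Schmidt bases of the limiting state $\sum_i\sqrt{p_i}|ii\rangle$ are complete, and all $p_i>0$. The vectors $L\Psi$ include $\sqrt{p_j}|ij\rangle+\sqrt{p_i}|ji\rangle$, and the vectors $K\Psi$ include $\sqrt{p_i}|ij\rangle-\sqrt{p_j}|ji\rangle$. Together they span the whole real space, so the continuity criterion applies. The limiting reduced state is a mixture of coherent states, and we arrive at the crossover function
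\begin{equation}
\eta\to\Phi(s,\kappa)=\frac{\chi[\rho_{s,\kappa}]}{\|\dot\phi\|^2},\qquad
\langle j|\rho_{s,\kappa}|k\rangle=\int dY\,\phi(Y)^2e^{-\kappa Y^2/2}\,\frac{(\sqrt{\kappa/2}\,Y)^{j+k}}{\sqrt{j!\,k!}} .
\label{cross}
\end{equation}
In the critical window $\phi$ is the ground state of $P^2+sX^2+X^4$, and $\Phi$ does not depend on $\gamma$.

Two trial operators bound $\Phi$ explicitly. Let $v=\|(X^2-m)\phi\|^2$ and $w=\|(X\partial_X+\frac12)\phi\|^2$. For $L=n_A-\langle n_A\rangle$ we have $\langle\dot\Psi|L\Psi\rangle=\kappa\E''/4$ and $\|L\Psi\|^2=\kappa m/2+\kappa^2v/4$. For $K=Y\partial_Y+\frac12$ we have $\|K\Psi\|^2=w+\kappa m/2$. The identity $(H_0-\E)X^2\phi=-4(X\partial_X+\frac12)\phi$ and Eq.~(\ref{pert}) give $\langle\dot\Psi|K\Psi\rangle=v/4$. Hence
\begin{equation}
0<\frac{\kappa\,\E''^2}{4\|\dot\phi\|^2(2m+\kappa v)}\le\Phi(s,\kappa)\le1-\frac{v^2}{8\|\dot\phi\|^2(2w+\kappa m)}<1 .
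\label{bounds}
\end{equation}
In regime (ii) the limiting oscillator is harmonic, with $m=v=w=1/2$, $\E''=-1/4$ and $\|\dot\phi\|^2=1/32$. Both bounds then equal $\kappa/(\kappa+2)$.

In regime (iii) we use the local variables
\begin{equation}
x_A=\frac{n_A-\tau n_0}{\sqrt{2\tau n_0}},\qquad Y=\frac{n_B-(1-\tau)n_0}{\sigma}.
\end{equation}
We embed each part in the step functions of its variable, tensored with a qubit that records the parity of $n_A$ or $n_B$. Here $\tau n_0\to\infty$ and $(n-n_0)/\sigma=Y+\sqrt\tau x_A/\ell$.

Let $u$ be smooth with compact support. By the local limit theorem for the binomial law, $Wu$ converges pointwise to $u(Y)\phi_0(x_A-\sqrt\kappa Y)$ times a fixed Bell state of the two qubits. The norms converge too, so the convergence holds in $L^2$. By Eq.~(\ref{stam}) and $n_0\ll N$, the same is true of $Vu$, and by density it extends to $\psi$ and $\dot\psi$. Apart from the Bell state, Eq.~(\ref{limit}) therefore holds with $\phi=\phi_0$ and $\dot\phi=Y\phi_0$. In this limit
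\begin{equation}
\dot\Psi=\frac{\sqrt\kappa\,x_A\Psi-\partial_Y\Psi}{1+\kappa},
\end{equation}
which has the form $L\Psi+K\Psi$, with $\|x_A\Psi\|^2=(1+\kappa)/2$ and $\|\dot\Psi\|^2=1/2$. So $\eta\to\kappa/(\kappa+1)$.

Since $\eta$ is monotone in $M$, the last two limits extend to $\kappa\to0$ and $\kappa\to\infty$. For all $M$ we have
\begin{equation}
\eta=\frac{\kappa}{\kappa+2}+o(1)\ \ \text{in regime (ii)},\qquad
\eta=\frac{\kappa}{\kappa+1}+o(1)\ \ \text{in regime (iii)}.
\label{sides}
\end{equation}
These agree with a formal extrapolation of the Gaussian formula of Ref.~\cite{MWG} to $\tau\to0$.

\subsection{Finite-size laws in the critical window}

It remains to treat $\kappa\to0$ and $\kappa\to\infty$ in regime (i). In both cases the error bound (\ref{split}) is strong enough to give exact constants.

\textit{Small subsystems.} Let $\kappa\to0$ and write $\Psi=\sum_k|k\rangle_A\otimes u_k$. Under $W$, the probability of $k=1$ given $n$ is $\tau n+O(\tau^2n^2)$, and that of $k\ge2$ is at most $\tau^2n^2$. Moreover $\tau n=\kappa(Q-\ell^{-2})/2$. The error in Eq.~(\ref{split}) is $O(\kappa)$, because $M\ge1$. Therefore
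\begin{equation}
\|u_1\|^2\simeq\kappa\E'/2,\qquad\langle u_1|\dot u_1\rangle\simeq\kappa\E''/4,\qquad\|\dot u_1\|^2=O(\kappa),
\end{equation}
and the parts of $\Psi$ and $\dot\Psi$ with $k\ge2$ have norm $O(\kappa)$. Normalization gives $\langle u_0|\dot u_0\rangle=O(\kappa)$.

Take
\begin{equation}
L=|1\rangle\langle1|,\qquad K=\sum_{k=0,1}\frac{|\dot u_k\rangle\langle u_k|-|u_k\rangle\langle\dot u_k|}{\|u_k\|^2}.
\end{equation}
Then $\|K\|=O(1)$, and the two terms of $K$ act in opposite parity sectors of $B$. Thus
\begin{equation}
\dot\Psi-K\Psi=\frac{\langle u_1|\dot u_1\rangle}{\|u_1\|^2}\,|1\rangle\otimes u_1+O(\kappa).
\end{equation}
Both bounds on $\eta\|\dot\Psi\|^2$ in Eq.~(\ref{var}) are now asymptotic to $\kappa\E''^2/(8\E')$. Restoring the factor $(\partial s/\partial h)^2$, we find
\begin{equation}
\chi_r\simeq\frac{\E''(s)^2}{4\E'(s)}\,\frac{M\,(2N)^{2/3}}{(1-\gamma)^{1/3}}\qquad\text{for }1\le M\ll N^{2/3}.
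\label{small}
\end{equation}
In particular $\eta\to0$. For $M=2$ this proves the critical exponent found in Ref.~\cite{MaXu} and supplies its amplitude.

\textit{Large subsystems.} Let $\kappa\to\infty$ and put $g=\dot\phi/\phi$. Equation (\ref{pert}) becomes $(\phi^2g')'=(X^2-m)\phi^2$, so that
\begin{equation}
g'(X)=-\frac1{\phi(X)^2}\int_X^\infty(z^2-m)\phi^2\,dz,\qquad
\frac{\phi'(X)}{\phi(X)}=-\frac1{\phi(X)}\int_X^\infty(U-\E)\phi\,dz .
\end{equation}
For large $X$ we have $U-\E\ge1$, and the maximum principle gives $\phi(z)\le\phi(X)e^{X-z}$ for $z\ge X$. Since $\phi$ is even, $g'$ and $\phi'/\phi$ are polynomially bounded on the whole line, uniformly for bounded $s$. So is $g''=X^2-m-2g'\phi'/\phi$. Writing $\langle\cdot\rangle$ for averages in $\Psi_0=W\phi$, we also have
\begin{equation}
\langle g'^2\rangle=\langle\dot\phi|H_0-\E|\dot\phi\rangle=|\E''|/2 .
\end{equation}

Define $\varepsilon^2=(1-\tau)/\kappa$. By Eq.~(\ref{beam}), $x_A/\sqrt\kappa=X+\varepsilon y$, so $L=g(X+\varepsilon y)$ acts on $A$ alone. Since $W\dot\phi=g(X)\Psi_0$ and $\langle y^2\rangle=1/2$, Taylor's formula gives
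\begin{equation}
\|W\dot\phi-L\Psi_0\|=\varepsilon\sqrt{\langle g'^2\rangle/2}+O(\varepsilon^2).
\end{equation}
To pass to the exact state, replace $L$ by its spectral restriction to $|L|\le\ell$. This changes $L\Psi_0$ by at most $\ell^{-3}\|L^4\Psi_0\|=O(\ell^{-3})$. Equation (\ref{split}) then costs another $O(\ell^{-3})$, and
\begin{equation}
\sqrt{1-\eta}\;\|\dot\Psi\|\le\tfrac12\varepsilon|\E''|^{1/2}+O(\varepsilon^2+\ell^{-3}).
\label{up}
\end{equation}
Thus $\eta\to1$ whenever $\kappa\to\infty$.

This completes the proof of Eq.~(\ref{main}). Indeed, every sequence has a subsequence that lies in one regime and along which $\kappa$ converges in $[0,\infty]$. By Eqs.~(\ref{bounds}), (\ref{sides}), (\ref{small}) and (\ref{up}), the limit of $\eta$ is $1$ if $\kappa\to\infty$, is $0$ if $\kappa\to0$, and lies strictly between otherwise.

The bound (\ref{up}) is sharp when also $N-M\gg N^{2/3}$. In that case $\varepsilon'=1/(\varepsilon\ell^2)\to0$, and so $\ell^{-3}=o(\varepsilon)$. The operators
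\begin{equation}
Z=\frac{x_B}{\ell\sqrt{1-\tau}}=X-\varepsilon'y,\qquad\nabla=\frac{\partial_{x_B}}{\sqrt\tau}=\varepsilon\partial_X-\partial_y
\end{equation}
act on $B$. For a smooth $F$ of compact support take $K=\frac12\{F(Z),\nabla\}$. Then
\begin{equation}
\langle W\dot\phi|K\Psi_0\rangle=\tfrac12\langle[g(X),K]\rangle=-\tfrac{\varepsilon}{2}\langle F(Z)g'(X)\rangle,\qquad
\|K\Psi_0\|^2=\tfrac12\langle F(X)^2\rangle+o(1).
\end{equation}
The norms $\|\nabla^4\Psi_0\|$ and $\|\nabla^4F(Z)\Psi_0\|$ are bounded. Restricting $\nabla$ to $|\nabla|\le\ell$ therefore transfers both formulas to the exact state, with error $O(\ell^{-3})$. Equation (\ref{var}) gives
\begin{equation}
\liminf\,\varepsilon^{-2}(1-\eta)\|\dot\Psi\|^2\ge\frac{\langle F(X)g'(X)\rangle^2}{2\langle F(X)^2\rangle}.
\end{equation}
As $F\to g'$ in $L^2(\phi^2dX)$, the right side tends to $|\E''|/4$, which matches Eq.~(\ref{up}). We conclude that
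\begin{equation}
\chi_g-\chi_r\simeq\frac{1-\tau}{\tau}\,\frac{N|\E''(s)|}{2(1-\gamma)},\qquad
1-\eta\simeq\frac{1-\tau}{\tau}\,\frac{|\E''(s)|}{4\|\dot\phi\|^2\,[2(1-\gamma)N]^{1/3}}
\label{large}
\end{equation}
for $M\gg N^{2/3}$ and $N-M\gg N^{2/3}$. The estimates of Sec.~II also give $\partial_h\langle S_z\rangle\simeq N|\E''|$. So the part of the GFS that the subsystem misses is the ordinary magnetic susceptibility multiplied by $(1-\tau)/[2(1-\gamma)\tau]$.

\subsection{Contiguous block in the $XY$ chain}

We now consider the periodic chain
\begin{equation}
H_{XY}=-\sum_{j=1}^N\left[\frac{1+\zeta}{2}\sigma_x^j\sigma_x^{j+1}+\frac{1-\zeta}{2}\sigma_y^j\sigma_y^{j+1}+h\sigma_z^j\right],\qquad0<\zeta\le1 .
\end{equation}
Let $\Psi$ be its even-parity ground state. The block $A$ has $M$ consecutive sites, with $M/N\to\tau\in(0,1)$. A dot now means $\partial_h$ at $h=1$.

After the Jordan-Wigner transformation \cite{LSM}, put $\alpha_j=c_j^\dagger+c_j$ and $\beta_j=c_j^\dagger-c_j$. Then $H_{XY}=-\sum_{jl}\alpha_j\Lambda_{jl}\beta_l$. The real matrix $\Lambda$ has the symbol $h-\cos k+i\zeta\sin k$, with $k=2\pi\nu/N\in(-\pi,\pi]$ and $\nu\in\mathbb Z+\frac12$. Let $\theta_k$ be the argument of this symbol, and $G$ the orthogonal matrix with symbol $e^{-i\theta_k}$. The ground state is the unique solution, up to a factor, of
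\begin{equation}
(\beta-G\alpha)_j\Psi=0\quad\text{for all }j.
\label{ann}
\end{equation}

For a real antisymmetric matrix $Z$, let $\Xi(Z)=\frac12\sum_{jl}Z_{jl}\alpha_j\alpha_l\Psi$. By Wick's theorem this vector is orthogonal to $\Psi$ and has squared norm $\frac12\|Z\|_2^2$, where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. Differentiating Eq.~(\ref{ann}) gives $\dot\Psi=\Xi(Z_g)$ with $Z_g=-G^T\dot G/2$, whose symbol is $i\dot\theta_k/2$.

Take a real symmetric matrix $J$ supported on $A$, and a real antisymmetric matrix $J'$ supported on the complement $B$. Fermion bilinears within an interval are spin operators on that interval. So we may use the following trial operators, whose action follows from Eq.~(\ref{ann}):
\begin{equation}
\begin{aligned}
L&=\sum_{jl}J_{jl}\alpha_j\beta_l-\tr(JG),&\qquad L\Psi&=\Xi(JG-G^TJ),\\
K&=\frac12\sum_{jl}J'_{jl}(\alpha_j\alpha_l+\beta_j\beta_l),& K\Psi&=\Xi(J'+G^TJ'G).
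\end{aligned}
\label{trial}
\end{equation}

Represent lattice vectors by antiperiodic step functions on a circle of length $2\pi$. With $\vartheta=\pi\tau$, the two parts become $A=(-\vartheta,\vartheta)$ and $B=(\vartheta,2\pi-\vartheta)$. Let $\Sigma$, $\Gamma$ and $D=\Sigma\Gamma$ multiply $e^{i\nu x}$ by $\sgn\nu$, $1/\nu$ and $1/|\nu|$. For $0<|x-x'|<2\pi$ their kernels are
\begin{equation}
\Sigma(x,x')=\frac{i}{2\pi\sin\frac{x-x'}2},\qquad
\Gamma(x,x')=\frac i2\sgn(x-x'),\qquad
D(x,x')=\frac1\pi\ln\left|\cot\frac{x-x'}4\right| .
\end{equation}
For fixed $\nu$ we have $\theta_k\to\frac\pi2\sgn\nu$ and $\dot\theta_k\simeq-1/(\zeta k)$, while $|\dot\theta_k|\le C/|k|$ for all $k$. Hence $G\to-i\Sigma$ and $G^T\to i\Sigma$ strongly, and $(4\pi\zeta/N)Z_g\to-i\Gamma$ in Hilbert-Schmidt norm. As $\|\Gamma\|_2^2=\pi^2$, we recover the known law $\chi_g\simeq N^2/(32\zeta^2)$ \cite{Damski,Luo}.

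The restriction of $\Sigma$ to an interval is diagonalized by a conformal map \cite{KP,CH}. Put $\tan\frac x2=\tan\frac\vartheta2\tanh\frac u2$ on $A$ and $\tan\frac x2=\tan\frac\vartheta2\coth\frac u2$ on $B$. Then $|dx/du|=\sin\vartheta/(\cosh u\pm\cos\vartheta)$, with the upper sign on $A$. Under this unitary change of variables the blocks of $\Sigma$ become convolutions,
\begin{equation}
\Sigma_{AA}=-\Sigma_{BB}=\frac{i}{2\pi\sinh\frac{u-u'}2},\qquad\Sigma_{AB}=\frac{-i}{2\pi\cosh\frac{u-u'}2}.
\end{equation}
A Fourier transformation from $u$ to $\omega$ then gives
\begin{equation}
\Sigma(\omega)=\begin{pmatrix}t&-i/c\\ i/c&-t\end{pmatrix},\qquad t=\tanh\pi\omega,\quad c=\cosh\pi\omega .
\label{sigma}
\end{equation}
Below, $t'$ and $c'$ are the values at $\omega'$. For a kernel on either interval, define
\begin{equation}
\|Z\|_*^2=\frac2{\pi^2}\iint\frac{|Z(\omega,\omega')|^2}{1+tt'}\,d\omega\,d\omega' .
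\end{equation}

Let $J$ and $J'$ in Eq.~(\ref{trial}) be $N/(4\pi\zeta)$ times the lattice projections of fixed Hilbert-Schmidt kernels, which we denote by the same letters. After this factor is removed, the arguments of $\Xi$ converge in Hilbert-Schmidt norm to $-i\{J,\Sigma\}$ and $J'+\Sigma J'\Sigma$. Since $\Gamma$ commutes with $\Sigma$, Eq.~(\ref{var}) yields
\begin{equation}
\begin{aligned}
\pi^2\liminf\eta&\ge4\langle D_{AA},J\rangle-2\iint(1+tt')|J|^2,\\
\pi^2\liminf(1-\eta)&\ge4\langle-i\Gamma_{BB},J'\rangle-2\iint(1+tt')|J'|^2 .
\end{aligned}
\end{equation}
Choose $J=D_{AA}/(1+\delta+tt')$ and $J'=-i\Gamma_{BB}/(1+\delta+tt')$. They have the required reality and symmetry, because $i\Sigma$ is real antisymmetric. Letting $\delta\downarrow0$ gives
\begin{equation}
\liminf\eta\ge\|D_{AA}\|_*^2,\qquad\liminf(1-\eta)\ge\|\Gamma_{BB}\|_*^2 .
\label{two}
\end{equation}

The two right sides add up to one. To see this, write $t=\cos2\varphi$ and $1/c=\sin2\varphi$. The eigenvectors of the matrix (\ref{sigma}) are $(\cos\varphi,i\sin\varphi)$ and $(\sin\varphi,-i\cos\varphi)$. In this basis $\Gamma$ has only two diagonal kernels $\Gamma_\pm(\omega,\omega')$, and
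\begin{equation}
D_{AA}=\Gamma_+\cos\varphi\cos\varphi'-\Gamma_-\sin\varphi\sin\varphi',\qquad
\Gamma_{BB}=\Gamma_+\sin\varphi\sin\varphi'+\Gamma_-\cos\varphi\cos\varphi' .
\end{equation}
So $|D_{AA}|^2+|\Gamma_{BB}|^2=\frac12(1+tt')(|\Gamma_+|^2+|\Gamma_-|^2)$, and the sum is $\|\Gamma\|_2^2/\pi^2=1$. By Eq.~(\ref{two}), $\eta$ converges to $\eta_{XY}=\|D_{AA}\|_*^2=1-\|\Gamma_{BB}\|_*^2$.

To evaluate $D_{AA}$, introduce the conical functions $\mathcal P_\pm(\omega)=P_{-1/2+i\omega}(\pm\cos\vartheta)$. Mehler's integral reads
\begin{equation}
\mathcal P_\pm(\omega)=\frac{\sqrt2\,c}{\pi}\int_0^\infty\frac{\cos\omega u\;du}{\sqrt{\cosh u\pm\cos\vartheta}} .
\end{equation}
It shows that the constant function $1$ on $A$ and on $B$ transforms into $q_+$ and $q_-$, respectively, where $q_\pm=\sqrt{\pi\sin\vartheta}\,\mathcal P_\pm/c$. The block $\Gamma_{BA}=\frac i2|q_-\rangle\langle q_+|$ has rank one. The $AA$ blocks of $D=\Sigma\Gamma=\Gamma\Sigma$ are therefore
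\begin{equation}
D_{AA}=t\,\Gamma_{AA}+\frac{q_-(\omega)q_+(\omega')}{2c}=t'\,\Gamma_{AA}+\frac{q_+(\omega)q_-(\omega')}{2c'} .
\end{equation}
We eliminate $\Gamma_{AA}$ and use $cc'(t-t')=\sinh\pi(\omega-\omega')$ and $cc'(1+tt')=\cosh\pi(\omega+\omega')$. The result is
\begin{equation}
\eta_{XY}(\tau)=\frac{\sin^2\pi\tau}{2}\iint_{\mathbb R^2}
\frac{\left[\sinh(\pi\omega)\,\mathcal P_+(\omega)\mathcal P_-(\omega')-\sinh(\pi\omega')\,\mathcal P_+(\omega')\mathcal P_-(\omega)\right]^2}
{\cosh\pi\omega\,\cosh\pi\omega'\,\cosh\pi(\omega+\omega')\,\sinh^2\pi(\omega-\omega')}\,d\omega\,d\omega' .
\label{xy}
\end{equation}
It does not depend on $\zeta$. Since $1+tt'<2$ and $\|\Gamma_{BB}\|_2=\pi(1-\tau)$, it satisfies
\begin{equation}
0<\eta_{XY}(\tau)<1-(1-\tau)^2\qquad\text{for }0<\tau<1 .
\label{xybound}
\end{equation}

Finally we take $\tau\to0$. In the variables $u,u'$,
\begin{equation}
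D_{AA}=\frac{\vartheta\,[1+O(\vartheta^2)]}{2\pi\cosh\frac u2\cosh\frac{u'}2}
\left[\ln\frac1\vartheta+\ln\frac{4\cosh\frac u2\cosh\frac{u'}2}{|\sinh\frac{u-u'}2|}+O(\vartheta^2)\right].
\end{equation}
The kernel is analytic under a common shift of $u$ and $u'$ with imaginary part up to $\pm\pi/2$. The expansion is uniform there, because $|\tanh\frac u2|\le1$. The extreme shifts multiply the Fourier transform by $e^{\mp\pi(\omega-\omega')/2}$, and $(1+tt')^{-1}\le\cosh\pi(\omega-\omega')$. By Plancherel's theorem, everything except the leading logarithm therefore has norm $\|\cdot\|_*=O(\vartheta)$. The leading term transforms into $\vartheta\ln(1/\vartheta)/(cc')$. Using $\iint_{[-1,1]^2}dt\,dt'/(1+tt')=\pi^2/2$, we obtain
\begin{equation}
\eta_{XY}(\tau)=\tau^2\left[\ln(1/\tau)+O(1)\right]^2 .
\end{equation}
A small block of the chain thus carries much less than its proportional share $\tau$ of the GFS.

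\section{Conclusion}

We have found the necessary and sufficient subsystem size for the RFS of the anisotropic LMG model to reach the GFS near the transition, namely $M\gg N^{2/3}+N|h-1|^{1/2}$. In the critical window, Eqs.~(\ref{cross}), (\ref{small}) and (\ref{up}) give the leading term of the RFS for every $M$. They connect the few-spin law $N^{2/3}$ to the global law $N^{4/3}$. Equation (\ref{large}) gives the rate at which the limit $\eta=1$ of Ref.~\cite{MWG} is approached.

In the critical $XY$ chain the entanglement entropy of a block also diverges \cite{Vidal}, yet Eq.~(\ref{xybound}) shows that a block with $\tau<1$ always misses a finite fraction of the GFS. Divergent entanglement alone therefore does not explain $\eta=1$. In the LMG model the response is carried by the single collective coordinate $X$, which any $M\gg N^{2/3}$ spins resolve at the critical point.

\end{document}
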